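\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}
\usepackage{mathpartir}

\newcommand{\oo}{\mathsf{o}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\nt}[1]{\mathsf{#1}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lend}{\mathsf{e}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\code}{\mathit{code}}
\newcommand{\out}{\mathit{out}}
\newcommand{\comb}[2]{#1\langle #2\rangle}
\nolinenumbers

\title{Regularity for Recursion Schemes Is Undecidable}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{Higher-order recursion schemes, regularity, productivity, bounded languages, ordinals}

\begin{document}
\maketitle

\begin{abstract}
Stearns (1967) showed that regularity is decidable for deterministic pushdown automata, and hence for trees generated by recursion schemes of order~1.
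We prove that it is undecidable for safe schemes of order~3, and so for deterministic pushdown automata of order~3.
At order~4 the same holds for ultimate periodicity of an infinite word, and for boundedness of a language in the sense of Ginsburg and Spanier.
The proofs attach productivity flags, resembling those designed for the unboundedness problem, to pairs of terms.

The method also refutes the conjecture of \'Esik and Iv\'an (2011) that well-ordered languages of a fixed order have order types below a finite tower of $\omega$'s.
The order types obtained from safe grammars of order~4 are exactly the computable ordinals, and being well-ordered or scattered is $\Pi^1_1$-complete for these grammars.
\end{abstract}

\section{Introduction}

\emph{Higher-order recursion schemes} describe infinite trees by simply-typed recursive equations.
They are a standard model of the control flow of functional programs, and the trees they generate have decidable MSO theories~\cite{Ong06}.
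Schemes satisfying a syntactic condition called \emph{safety} correspond to deterministic higher-order pushdown automata~\cite{KNU02}.
Their nondeterministic variants generate Damm's hierarchy of languages~\cite{Damm82}, whose orders $0$, $1$, and $2$ are the regular, context-free, and indexed languages.

Some questions outside MSO are decidable too, notably the \emph{unboundedness problem}: does a letter occur arbitrarily often on finite branches of the tree~\cite{CPSW16}?
Barozzini, Parys, and Wr\'oblewski~\cite{BPW22} solve it for safe schemes with a type system proposed by Parys~\cite{Parys19}.
Each term receives a \emph{productivity flag}, telling whether it contributes to the counted quantity, and a \emph{productivity value}, estimating the contribution.
A term can be productive merely through the way it uses its arguments, and the quantity is unbounded when some loop keeps raising the value.

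In this paper we study the \emph{regularity problem}: does the generated tree have only finitely many different subtrees?
Schemes of order~1 correspond to deterministic pushdown automata~\cite{Courcelle78}, for which the problem was solved by Stearns~\cite{Stearns67} and Valiant~\cite{Valiant75}.
For infinite words, regularity means ultimate periodicity.
Order~2 already contains the morphic words (see~\cite{BC10}), whose ultimate periodicity was open for decades until Durand~\cite{Durand13} and Mitrofanov~\cite{Mitrofanov11} proved it decidable.
To our knowledge, decidability for schemes in general has remained open.
So has, for higher-order languages, the related \emph{boundedness problem}, which asks whether $L\subseteq w_1^*\cdots w_k^*$ for some words $w_i$.
It is decidable for context-free languages~\cite{GS64} and for languages of vector addition systems~\cite{CHZ18}.

Two negative results come close.
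Broadbent and G\"oller~\cite{BG12} proved it undecidable whether \emph{some reachable configuration} of a deterministic pushdown automaton of order at least~2 is bisimilar to a system of lower order.
There the search for a witness is part of the question, whereas regularity concerns the initial configuration alone.
Xiao and Sun~\cite{XS26} recently proved that equivalence is undecidable for safe schemes of order~4.
This does not settle regularity either, since equivalence with any given regular tree is decidable.
We need a scheme that runs an unbounded search and becomes regular when the search succeeds, although it cannot detect the success and stop.

We also consider the lexicographic order on a language.
\'Esik and Iv\'an~\cite{EI11} showed that well-ordered context-free languages have order types below $\omega^{\omega^\omega}$, and that scattered ones have Hausdorff rank below $\omega^\omega$.
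They conjectured that both bounds extend to every order of Damm's hierarchy, with one more $\omega$ in the tower for each order.
In particular, all these ordinals would be below $\varepsilon_0$.
The deterministic counterpart, conjectured by Bloom and \'Esik~\cite{BE11}, was proved for safe schemes by Braud and Carayol~\cite{BC10}.
For context-free languages it is moreover decidable whether the order is a well-order, and whether it is scattered~\cite{Esik11}.

Regularity is itself a question of unboundedness: the depth at which two different subtrees first differ has to be bounded.
We therefore consider \emph{pairs} of terms, taking this depth as the productivity value.
As in~\cite{BPW22}, application adds values, and a productive loop makes them unbounded.
The difference is that flags now combine by conjunction, and that no finite set of types determines them.
A single bit can thus record the outcome of arbitrarily many equality tests.
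A similar role is played in polynomial automata by a register that is multiplied by every tested quantity~\cite{BDSW17}.

We obtain the following results.
\begin{itemize}
\item Regularity is undecidable for safe schemes of order~3, and for deterministic pushdown automata of order~3. No computable function bounds the size of an equivalent finite automaton, when one exists.
\item Ultimate periodicity and boundedness are undecidable at order~4. Boundedness becomes decidable, by means of the original flags, once the lengths of the words $w_i$ are limited.
\item Both parts of the \'Esik--Iv\'an conjecture fail at every order $n\geq4$. The order types of well-ordered languages of such an order are exactly the computable ordinals.
\item For safe grammars of order~4, being well-ordered and being scattered are $\Pi^1_1$-complete.
\end{itemize}
We do not know whether these orders are the least possible.
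Regularity at order~2, ultimate periodicity at order~3, and boundedness and the conjecture at orders~2 and~3 are left open.

\section{Preliminaries}

\emph{Sorts} are built from $\oo$ by $\to$, with $\ord(\oo)=0$ and $\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$.
A sort $\alpha_1\to\dots\to\alpha_m\to\oo$ is \emph{homogeneous} if all $\alpha_i$ are homogeneous and $\ord(\alpha_1)\geq\dots\geq\ord(\alpha_m)$.

A \emph{grammar} has finitely many sorted nonterminals, including a starting one $\nt S$ of sort $\oo$, and finitely many rules $X\,y_1\dots y_m\to M$.
Here $M$ is an applicative term of sort $\oo$ over constants, nonterminals, and the parameters $y_i$.
Rules are applied outermost first.
The \emph{order} of the grammar is the greatest order of a nonterminal.
The grammar is \emph{safe} if its sorts are homogeneous and no argument of order $j$ in a right side contains a parameter of order below $j$.

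A \emph{recursion scheme} is a grammar with exactly one rule for each nonterminal.
It generates a tree, the limit of rewriting $\nt S$.
Performing other rewrite steps first does not change this tree.
Our trees are either over two binary constants $\la,\lb$, or over two unary constants $\la,\lb$, in which case they are infinite words.
\emph{Positions} in a binary tree are words over $\{0,1\}$, and the \emph{depth} of a position is its length.

A \emph{word grammar} has unary constants $\la,\lb$ and a nullary constant $\lend$.
Its language consists of the words $w$ such that $\nt S$ rewrites to $w\,\lend$.
Words are ordered lexicographically, with $\la<\lb$ and $0<1$: we have $u<v$ if $u$ is a proper prefix of $v$, or if $u$ has the smaller letter at the first difference.
A linear order is \emph{scattered} if it contains no copy of the rationals.

We use the following known results.
\begin{itemize}
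\item Safe schemes of order $n$ effectively generate the same trees as deterministic pushdown automata of order $n$~\cite{KNU02}. MSO model checking is decidable for all schemes~\cite{Ong06}.
\item Languages of safe word grammars of order at most $n$ are effectively closed under finite transductions, including intersection with regular languages, and have decidable emptiness~\cite{Damm82}. So membership is decidable.
\item Post's correspondence problem over two letters is $\Sigma^0_1$-complete~\cite{Post46}.
\item From an index of a recursively enumerable set $X\subseteq\Nat$ one can compute $k\geq1$ and polynomials $f,g$ with natural coefficients such that $n\in X$ iff $f(n,\bar z)=g(n,\bar z)$ for some $\bar z\in\Nat^k$~\cite{Matiyasevich93}.
\item It is $\Pi^1_1$-complete whether a computable linear order is a well-order~\cite{Rogers67}.
\end{itemize}

\subparagraph{Regularity problem.}
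A tree is \emph{regular} if it has finitely many different subtrees.
The \emph{regularity problem} asks whether the tree of a given scheme is regular.
It belongs to $\Sigma^0_1$, because we can enumerate the regular trees, and equality with each of them is an MSO property.

\section{Productivity flags}\label{sec:flags}

We begin with the statement that this section and the next two establish.

\begin{theorem}\label{thm:main}
The regularity problem is $\Sigma^0_1$-complete, already for safe recursion schemes of order~3 over two binary constants.
\end{theorem}

A \emph{pair} $U=(U_0,U_1)$ consists of two trees, finite or infinite, with the same set of positions.
Let $\Diff(U)$ be the set of positions at which their labels differ.
The pair is \emph{productive} if $\Diff(U)\neq\emptyset$.
Its \emph{productivity value} $\val(U)$ is the least depth of a position in $\Diff(U)$, and is $\infty$ for a nonproductive pair.
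These notions turn regularity into boundedness.

\begin{lemma}\label{lem:bounded}
An infinite binary tree or an infinite word over $\la,\lb$ is regular if and only if the values of productive pairs of its subtrees are bounded.
\end{lemma}

\begin{proof}
A regular tree has finitely many such pairs.
Conversely, if the values are at most $v$, then a subtree is determined by its labels down to depth $v$.
\end{proof}

A \emph{context} is a finite binary tree with inner nodes labeled by $\la,\lb$ and leaves labeled by the variables $x_0,x_1$.
We write $p(V_0,V_1)$ for the result of substituting $V_0,V_1$ for $x_0,x_1$ in a context $p$.
A \emph{letter} is a context in which both variables occur.
We need two kinds of pairs of contexts.
\begin{itemize}
\item A \emph{letter pair} consists of two letters that agree at all leaves.
\item A \emph{switch} consists of two contexts, neither a single variable, that agree at all inner nodes.
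\end{itemize}
Intuitively, a letter pair is a pair of possibly different constants.
A switch brings in no difference between constants, and only routes its arguments in two possibly different ways.
The \emph{application} of a switch $U$ to a pair of contexts $W$ is
\[
U\cdot W=\bigl(U_0(W_0,W_1),\;U_1(W_0,W_1)\bigr).
\]
Writing $\vdash U:v$ for $\val(U)=v$, the next lemma justifies the following rule, in which $u\geq 1$:
\begin{mathpar}
\inferrule*[right=$(@)$]{\vdash U:u\\ \vdash W:w}{\vdash U\cdot W:u+w}
\end{mathpar}

\begin{lemma}\label{lem:app}
Let $U$ be a switch and $W$ a pair of contexts.
Then $U\cdot W$ is a pair, and $\val(U\cdot W)=\val(U)+\val(W)$ with $\val(U)\geq1$.
In particular, $U\cdot W$ is productive iff both $U$ and $W$ are.
If $W$ is a switch or a letter pair, then so is $U\cdot W$, respectively.
\end{lemma}

\begin{proof}
Both components of $U\cdot W$ have the same positions: the inner positions of $U$, and the positions $\ell r$ with $\ell$ a leaf of $U$ and $r$ a position of $W$.
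They agree at the former.
If $U_0$ and $U_1$ have $x_i$ and $x_j$ at $\ell$, then the labels at $\ell r$ are those of $W_i$ and $W_j$ at $r$.
Hence
\[
\Diff(U\cdot W)=\{\ell r\mid \ell\in\Diff(U),\ r\in\Diff(W)\}.
\]
This gives the value, and $\val(U)\geq 1$ because the root of $U$ is an inner node.
The position $\ell r$ is a leaf iff $r$ is, and a variable occurring in both $W_0$ and $W_1$ occurs in both components of $U\cdot W$.
The last claim follows.
\end{proof}

\begin{example}
Take $U=(\la(x_0,x_1),\la(x_1,x_0))$, of value~$1$, and $W=(\la(x_0,x_1),\lb(x_0,x_1))$, of value~$0$.
The components of $U\cdot W$ have root $\la$, with children labeled $\la,\lb$ in the first and $\lb,\la$ in the second.
Applying $U$ repeatedly is a productive loop, which raises the value by one each time.
If a nonproductive switch is applied even once, all later pairs are nonproductive.
\end{example}

\section{The scheme}\label{sec:scheme}

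Fix an instance $(s_1,t_1),\dots,(s_k,t_k)$ of Post's problem, where $k\geq1$ and the two letters are encoded as $00$ and $01$.
Thus $s_i,t_i\in\{00,01\}^*$.
A \emph{solution of length $n\geq1$} is a sequence $i_1,\dots,i_n$ with $s_{i_1}\cdots s_{i_n}=t_{i_1}\cdots t_{i_n}$.

The scheme maintains a letter pair and works in rounds.
In round $n$ it applies a switch that is productive iff there is no solution of length $n$.
The important point is that this switch is made of the \emph{current} letter instead of the constants.
Once the two letters coincide, everything produced later is made of one letter, and the continuing search leaves no trace in the tree.

For a letter $p$ and a word $w=c_1\cdots c_m\in\{0,1\}^*$, put
\[
\comb{p}{w}(z)=p(x_{c_1},p(x_{c_2},\dots p(x_{c_m},z)\dots)),
\]
which is $z$ when $m=0$.
We use the same notation for the corresponding term when $p$ is a parameter.
Let
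\[
\beta=\oo\to\oo\to\oo,\qquad \gamma=\oo\to\oo\to\oo\to\oo,\qquad \eta=\beta\to\gamma\to\gamma\to\beta.
\]
The parameters have sorts $e,e_0,e_1:\eta$, and $p,q:\beta$, and $g,h:\gamma$, and $x_0,x_1,z:\oo$.
The rules, for $c\in\{0,1\}$ and $w\in\{s_1,t_1,\dots,s_k,t_k\}$, are
\begin{align*}
\nt{Eps}\,x_0\,x_1\,z&\to z,\\
\nt{App}_w\,p\,g\,x_0\,x_1\,z&\to g\,x_0\,x_1\,(\comb{p}{w}(z)),\\
\nt{Test}_0\,p\,g\,h\,x_0\,x_1&\to g\,x_0\,x_1\,(p\,x_1\,(p\,x_1\,(h\,x_0\,x_1\,x_0))),\\
\nt{Test}_1\,p\,g\,h\,x_0\,x_1&\to h\,x_0\,x_1\,(p\,x_1\,(p\,x_1\,(g\,x_0\,x_1\,x_0))),\\
\nt{Next}_c\,e_0\,e_1\,p\,g\,h\,x_0\,x_1&\to R_{1,c},\\
\nt{New}\,e\,p\,q\,x_0\,x_1&\to e\,p\,\nt{Eps}\,\nt{Eps}\,(p\,x_0\,x_1)\,(q\,x_0\,x_1),\\
\nt{Full}\,p&\to p\,(\nt{Full}\,p)\,(\nt{Full}\,p),\\
\nt{Loop}\,e_0\,e_1\,p\,q&\to p\,(\nt{Full}\,p)\,(p\,(\nt{Full}\,q)\,R),\\
\nt S&\to\nt{Loop}\,(\nt{Next}_0\,\nt{Test}_0\,\nt{Test}_1)\,(\nt{Next}_1\,\nt{Test}_0\,\nt{Test}_1)\,\la\,\lb,
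\end{align*}
with the abbreviations
\begin{align*}
R_{k+1,c}&=x_c,\\
R_{i,c}&=e_c\,p\,(\nt{App}_{s_i}\,p\,g)\,(\nt{App}_{t_i}\,p\,h)\,R_{i+1,0}\,R_{i+1,1}\qquad(1\leq i\leq k),\\
R&=\nt{Loop}\,(\nt{Next}_0\,e_0\,e_1)\,(\nt{Next}_1\,e_0\,e_1)\,(\nt{New}\,e_0\,p\,q)\,(\nt{New}\,e_1\,p\,q).
\end{align*}
The sorts $\beta,\gamma$ have order~1 and $\eta$ has order~2, so the scheme has order~3.
All sorts are homogeneous.
Arguments of order~1 contain no parameter of order~0, and arguments of order~2 contain no parameters other than $e_0,e_1$.
Hence the scheme is safe.

A closed term $P$ \emph{denotes} a context $p$ if $P\,x_0\,x_1$ rewrites to $p$.
A closed term $G$ \emph{represents a word $w$ over $p$} if $G\,x_0\,x_1\,z$ rewrites to $\comb{p}{w}(z)$.
A context is \emph{built from $p$} if it has the form $p(V_0,V_1)$, where each $V_i$ is a variable or, inductively, is built from $p$.
Put $E_{0,c}=\nt{Test}_c$ and $E_{n+1,c}=\nt{Next}_c\,E_{n,0}\,E_{n,1}$.

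\begin{lemma}\label{lem:search}
Let $P$ denote a letter $p$, and let $G,H$ represent $u,v\in\{00,01\}^*$ over $p$.
The terms $E_{n,0}\,P\,G\,H$ and $E_{n,1}\,P\,G\,H$ denote the components of a switch $D_n(p,u,v)$, and both components are built from $p$.
This switch is nonproductive iff $us_{i_1}\cdots s_{i_n}=vt_{i_1}\cdots t_{i_n}$ for some $i_1,\dots,i_n$.
\end{lemma}

\begin{proof}
We use induction on $n$.
For $n=0$ the two contexts are $\comb{p}{u11v}(x_0)$ and $\comb{p}{v11u}(x_0)$.
The words have equal length, so the contexts have the same positions and agree at inner nodes.
Both variables occur in $p$, so the $j$-th symbol of the word is recorded in at least one leaf, whose position depends only on $p$ and $j$.
The contexts are therefore equal iff $u11v=v11u$.
When these words are cut into blocks of length two, each has exactly one block $11$.
So their equality forces $|u|=|v|$, and is equivalent to $u=v$.

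For the step, $\nt{App}_{s_i}\,P\,G$ and $\nt{App}_{t_i}\,P\,H$ represent $us_i$ and $vt_i$ over $p$.
By the rule for $\nt{Next}_c$,
\[
D_{n+1}(p,u,v)=D_n(p,us_1,vt_1)\cdot\bigl(D_n(p,us_2,vt_2)\cdot(\cdots D_n(p,us_k,vt_k)\cdots)\bigr).
\]
By \cref{lem:app} this is a switch, and it is nonproductive iff one of its $k$ factors is.
Substituting contexts built from $p$ into a context built from $p$ gives another such context.
\end{proof}

Define letter pairs by
\[
(p_1,q_1)=(\la(x_0,x_1),\lb(x_0,x_1)),\qquad (p_{n+1},q_{n+1})=D_n(p_n,\varepsilon,\varepsilon)\cdot(p_n,q_n).
\]
For a letter $p$, let $F(p)$ be the unique infinite tree with $F(p)=p(F(p),F(p))$.
It is regular, since each of its subtrees is determined by an inner position of $p$.
By \cref{lem:search} and the rule for $\nt{New}$, the $n$-th call of $\nt{Loop}$ receives $E_{n,0},E_{n,1}$ and terms denoting $p_n,q_n$.
The trees $T_n$ generated by these calls thus satisfy
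\begin{equation}\label{eq:T}
T_n=p_n\bigl(F(p_n),\,p_n(F(q_n),T_{n+1})\bigr),
\end{equation}
and the scheme generates $T_1$.

\section{Soundness and completeness}\label{sec:correct}

The reduction is sound, in that only a solution can make the tree regular.

\begin{lemma}\label{lem:sound}
If the instance has no solution, then $T_1$ is not regular.
\end{lemma}

\begin{proof}
All switches $D_n(p_n,\varepsilon,\varepsilon)$ with $n\geq1$ are productive by \cref{lem:search}.
By \cref{lem:app}, every $(p_n,q_n)$ is then productive, with a value $v_n\geq n-1$.
Both variables occur in every $p_n$, so by~\eqref{eq:T} the trees $F(p_n)$ and $F(q_n)$ are subtrees of $T_1$.
They are different, because $p_n$ and $q_n$ differ at an inner node.

We show by induction on depth that they agree at every position $r$ of depth below $v_n$.
If $r$ is an inner position of $p_n$, this is the definition of $v_n$.
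Otherwise $r=\ell r'$ for a leaf $\ell\neq\varepsilon$ of $p_n$, and the two labels at $r$ are those at $r'$.
So productive pairs of subtrees have unbounded values, and \cref{lem:bounded} applies.
\end{proof}

It is also complete.

\begin{lemma}\label{lem:complete}
If the instance has a solution, then $T_1$ is regular.
\end{lemma}

\begin{proof}
Let $N-1$ be the length of a solution.
By \cref{lem:app,lem:search} we have $p_n=q_n$ for all $n\geq N$.
Put $p=p_N$ and $F=F(p)$.
For $n\geq N$, the letter $p_{n+1}$ results from substituting $p_n$ for both variables in a context built from $p_n$.
By induction, every $p_n$ with $n\geq N$ is built from $p$.
Hence $p_n(F,F)=F$, which gives $F(p_n)=F(q_n)=F$.

For $n\geq N$, equation~\eqref{eq:T} now reads $T_n=p_n(F,p_n(F,T_{n+1}))$, and also $F=p_n(F,p_n(F,F))$.
So if $T_{n+1}$ agrees with $F$ at all depths below $d$, then $T_n$ agrees with $F$ at all depths below $d+1$.
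Induction on $d$, simultaneously for all $n\geq N$, yields $T_N=F$.
Using~\eqref{eq:T} for $n<N$, we see that $T_1$ is a finite tree with regular trees attached at its leaves.
It is therefore regular.
\end{proof}

The two lemmas reduce Post's problem to regularity, which proves \cref{thm:main}.

\begin{corollary}
It is undecidable whether a deterministic pushdown automaton of order~3 recognizes a regular language.
No computable function of a safe order-3 scheme bounds the number of different subtrees of its tree, whenever this number is finite.
\end{corollary}

\begin{proof}
Take an order-3 automaton generating $T_1$.
Whenever it emits a node, let it read from the input to which child it should proceed, and let it accept at nodes labeled $\la$.
It then deterministically recognizes the set of positions labeled $\la$.
Left quotients of this language are in bijection with the different subtrees of $T_1$, so the language is regular iff $T_1$ is.
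For the second claim, a computable bound would leave finitely many regular trees to compare with the scheme, contradicting \cref{thm:main}.
\end{proof}

\section{Word case}\label{sec:words}

In this section we move from trees to words, at the price of one order.

\begin{theorem}\label{thm:words}
The following problems are $\Sigma^0_1$-complete:
\begin{enumerate}[(1)]
\item whether the infinite word generated by a safe recursion scheme of order~4 is ultimately periodic;
\item whether the language of a safe word grammar of order~4 is bounded.
\end{enumerate}
\end{theorem}

We give a construction more general than the theorem needs, in which the tests depend on a sequence of choices.
It is used again in \cref{sec:ordinals}.

A \emph{word pair} $W=(w_0,w_1)$ consists of nonempty words of the same length $|W|$.
Its value is the length of their longest common prefix if they differ, and $\infty$ otherwise.
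It is \emph{ordered} if $w_0\leq w_1$.
A \emph{word switch} is a word pair over $\{0,1\}$ whose components both begin with $0$.
The application $U\cdot W$ replaces each symbol $c$ by $w_c$ in both components of the switch $U$.

\begin{lemma}\label{lem:wapp}
For a word switch $U$ and a word pair $W$ we have
\[
\val(U\cdot W)=\val(U)\cdot|W|+\val(W),\qquad \val(U)\geq1.
\]
If $W$ is a word switch, so is $U\cdot W$.
If $U$ and $W$ are ordered, so is $U\cdot W$.
\end{lemma}

\begin{proof}
Cut both components of $U\cdot W$ into blocks of length $|W|$.
Corresponding blocks are equal where $U$ agrees, and are $w_0$ and $w_1$ where $U$ differs.
Both components begin with $w_0$.
If $U$ is ordered and productive, then at its first difference the first component receives $w_0$ and the second $w_1$.
\end{proof}

Fix a recursively enumerable $X\subseteq\Nat$, with polynomials $f,g$ in variables $n,z_1,\dots,z_k$ defining it.
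Put $r=f^2+g^2$ and $s=2fg$.
Then $r\geq s$ everywhere, with equality exactly where $f=g$.
Let $\bar e_i$ be the $i$-th unit vector.
For $\sigma\in\{0,1\}^*$ and $d\in\{0,1\}$ we define ordered word switches by
\begin{align*}
D_\varepsilon(n,\bar z)&=(0^{r+1}10^{s},\;0^{s+1}10^{r}),\qquad\text{with $r,s$ evaluated at $(n,\bar z)$},\\
D_{\sigma d}(n,\bar z)&=D_\sigma(1,\bar z+\bar e_k)\cdot\bigl(\cdots\bigl(D_\sigma(1,\bar z+\bar e_1)\cdot D_\sigma(2n+d,\bar z)\bigr)\cdots\bigr).
\end{align*}
The last factor stores the new choice $d$, and the others continue the search for solutions on behalf of earlier choices.
Put $\code_\varepsilon(n)=n$ and $\code_{\sigma d}(n)=\code_\sigma(2n+d)$, and write $\code(\sigma)$ for $\code_\sigma(1)$.
The binary expansion of $\code(\sigma)$ is $1$ followed by the reverse of $\sigma$, so $\code$ is injective.
For a vector $\bar y\in\Nat^k$, let $|\bar y|$ be the sum of its entries.

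\begin{lemma}\label{lem:tests}
The switch $D_\sigma(n,\bar z)$ is nonproductive iff $f=g$ holds at $(\code_\sigma(n),\bar z)$, or at $(\code(\pi),\bar z+\bar y)$ for a proper prefix $\pi$ of $\sigma$ and some $\bar y$ with $1\leq|\bar y|\leq|\sigma|-|\pi|$.
\end{lemma}

\begin{proof}
For $\sigma=\varepsilon$, the switch is nonproductive iff $r=s$.
By \cref{lem:wapp}, $D_{\sigma d}(n,\bar z)$ is nonproductive iff one of its factors is, and we apply the induction hypothesis to each of them.
The factor $D_\sigma(2n+d,\bar z)$ tests the point $(\code_{\sigma d}(n),\bar z)$.
For each proper prefix $\pi$ of $\sigma$, it also tests the offsets $\bar y$ with $1\leq|\bar y|\leq|\sigma|-|\pi|$.
The other factors together test the offsets with $|\bar y|=1$ for $\pi=\sigma$, and those with $2\leq|\bar y|\leq|\sigma|-|\pi|+1$ for each proper prefix $\pi$ of $\sigma$.
Altogether these are the points claimed for $\sigma d$.
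\end{proof}

Next we define ordered word pairs $P_\sigma=(P_{\sigma,0},P_{\sigma,1})$ and words $\out(\sigma)$ over $\{\la,\lb\}$:
\[
P_\varepsilon=(\la,\lb),\quad P_{\sigma d}=D_\sigma(1,\bar 0)\cdot P_\sigma,\qquad
\out(\varepsilon)=\varepsilon,\quad \out(\sigma d)=\out(\sigma)\,P_{\sigma,d}.
\]
A choice made at $\sigma$ is thus visible in the output only when $P_\sigma$ is productive.

\begin{lemma}\label{lem:alive}
\begin{enumerate}[(a)]
\item If $\code(\pi)\notin X$ for all prefixes $\pi$ of $\sigma$, then $P_\sigma$ is productive, with value at least $|\sigma|$.
\item If $\code(\pi)\in X$, then $P_\sigma$ is nonproductive for all sufficiently long extensions $\sigma$ of $\pi$.
\item If $P_\pi=(w,w)$, then for every extension $\sigma$ of $\pi$ the components of $P_\sigma$ are equal powers of $w$, and $\out(\sigma)\in\out(\pi)\,w^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the assumption of~(a), \cref{lem:tests} shows that $D_\pi(1,\bar0)$ is productive for every prefix $\pi$ of $\sigma$.
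By \cref{lem:wapp}, each application then keeps the pair productive and raises its value.
Item~(c) follows by induction from the definitions.
For~(b), take $\bar y$ with $f=g$ at $(\code(\pi),\bar y)$.
By \cref{lem:tests}, $D_{\pi\rho}(1,\bar0)$ is nonproductive whenever $|\rho|=|\bar y|$.
Hence $P_\sigma$ is nonproductive for all extensions $\sigma$ of $\pi$ with $|\sigma|>|\pi|+|\bar y|$.
\end{proof}

It remains to see that a safe grammar can follow these definitions.

\begin{lemma}\label{lem:grammar}
From an index of $X$ one can compute the following, all safe and of order~4:
\begin{enumerate}[(a)]
\item a word grammar for $L_X=\{\out(\sigma)\mid\sigma\in\{0,1\}^*\}$;
\item a recursion scheme for the infinite word $x_X=\prod_{j\geq0}P_{0^j,0}\,P_{0^j,1}$;
\item a word grammar for an infinite set of prefixes of $x_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota=\oo\to\oo$, and $\nu=\iota\to\iota$, and $\theta=\nu^{k+1}\to\iota\to\iota\to\iota$, where $\nu^{k+1}$ stands for $k+1$ consecutive arguments.
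Their orders are $1$, $2$, and $3$.
The parameters have sorts $t_0,t_1:\theta$, and $m,n,z_i:\nu$, and $A,A_0,A_1:\iota$, and $x:\oo$.
Numbers are represented as Church numerals of sort $\nu$, using
\begin{align*}
\nt{Zero}\,A\,x&\to x,& \nt{Add}\,m\,n\,A\,x&\to m\,A\,(n\,A\,x),\\
\nt{One}\,A\,x&\to A\,x,& \nt{Mul}\,m\,n\,A\,x&\to m\,(n\,A)\,x.
\end{align*}
For a polynomial $h$ in $n,\bar z$ with natural coefficients, let $[h]$ be a term that computes $h$ from these four nonterminals and the parameters $n,\bar z$.
We use the same notation for tuples.
For $c,d\in\{0,1\}$ we add the rules
\begin{align*}
\nt{Test}_0\,n\,\bar z\,A_0\,A_1\,x&\to A_0\,([r]\,A_0\,(A_1\,([s]\,A_0\,x))),\\
\nt{Test}_1\,n\,\bar z\,A_0\,A_1\,x&\to A_0\,([s]\,A_0\,(A_1\,([r]\,A_0\,x))),\\
\nt{Next}_{d,c}\,t_0\,t_1\,n\,\bar z\,A_0\,A_1\,x&\to W_{d,k,c}\,x,\\
\nt S&\to\nt{Loop}\,\nt{Test}_0\,\nt{Test}_1\,\la\,\lb,
\end{align*}
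and we use the abbreviations
\begin{align*}
W_{d,0,c}&=t_c\,[2n+d]\,\bar z\,A_0\,A_1,\\
W_{d,i,c}&=t_c\,[1]\,[\bar z+\bar e_i]\,W_{d,i-1,0}\,W_{d,i-1,1}\qquad(1\leq i\leq k),\\
C_d&=\nt{Loop}\,(\nt{Next}_{d,0}\,t_0\,t_1)\,(\nt{Next}_{d,1}\,t_0\,t_1)\,(t_0\,[1]\,[\bar0]\,A_0\,A_1)\,(t_1\,[1]\,[\bar0]\,A_0\,A_1).
\end{align*}
The right sides for $\nt{Loop}\,t_0\,t_1\,A_0\,A_1$ are
\begin{itemize}
\item $\lend$, and $A_0\,C_0$, and $A_1\,C_1$, in case~(a);
\item only $A_0\,(A_1\,C_0)$, in case~(b);
\item $\lend$ and $A_0\,(A_1\,C_0)$, in case~(c).
\end{itemize}

Consider the call of $\nt{Loop}$ reached through $C_{d_1},\dots,C_{d_j}$, and let $\sigma=d_1\cdots d_j$.
Its arguments satisfy two invariants.
First, $t_c$ applied to numerals $n,\bar z$ and to $B_0,B_1,x$ rewrites to the $c$-th component of $D_\sigma(n,\bar z)$, spelled with $B_0,B_1$ in place of $0,1$ and applied to $x$.
Second, $A_c\,x$ rewrites to $P_{\sigma,c}\,x$.
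Both follow by induction on $j$, since the terms $W_{d,i,c}$ and $C_d$ transcribe the definitions of $D_{\sigma d}$ and $P_{\sigma d}$.
The arguments of $\nt{Loop}$ contain no $\nt{Loop}$, so evaluating them involves no choice.
The generated languages and the generated word are therefore as stated.

The nonterminals $\nt{Loop}$ and $\nt{Next}_{d,c}$ have order~4, the others have smaller order, and all sorts are homogeneous.
Arguments of order~3 contain no parameters but $t_0,t_1$, those of order~2 contain only numeral parameters, and those of order~1 do not contain $x$.
This gives safety.
\end{proof}

\begin{proof}[Proof of \cref{thm:words}]
Given a Turing machine, let $X$ be $\Nat$ if it halts and $\emptyset$ otherwise.
An index of $X$ is computable from the machine.
If the machine halts, items~(b) and~(c) of \cref{lem:alive} show that $x_X$ ends with $w^\omega$ for some $w$.
Otherwise, by item~(a), the suffixes of $x_X$ beginning with $P_{0^j,0}$ and with $P_{0^j,1}$ form a productive pair of value at least $j$.
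Then $x_X$ is not ultimately periodic, by \cref{lem:bounded}.
This proves hardness in~(1).

For~(2), we check that an infinite set of prefixes of an infinite word $x$ is bounded iff $x$ is ultimately periodic.
The prefixes of $uw^\omega$ clearly form a bounded set.
Conversely, suppose that infinitely many prefixes of $x$ have the form $w_1^{n_1}\cdots w_m^{n_m}$ for fixed nonempty words $w_i$.
Pass to an infinite subsequence in which each exponent is either constant or tends to infinity.
If $n_i$ is the first exponent of the latter kind, then $x=w_1^{n_1}\cdots w_{i-1}^{n_{i-1}}w_i^\omega$.

Both problems are in $\Sigma^0_1$, since we can enumerate the ultimately periodic words, respectively the regular languages $w_1^*\cdots w_m^*$, and test each of them.
\end{proof}

The only obstacle to deciding boundedness is the length of the periods.
When it is limited, a standard reduction to unboundedness (compare~\cite{CHZ18}) lets the flags of~\cite{BPW22} do the rest.

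\begin{proposition}
Given a safe word grammar with language $L$ and a number $m\geq1$, one can decide whether $L\subseteq w_1^*\cdots w_k^*$ for some $k$ and some words $w_i$ of length at most $m$.
\end{proposition}

\begin{proof}
Call a nonempty word of length at most $m$ \emph{short}, and let $Z$ be the set of prefixes of the words $w^\omega$ with $w$ short.
This set is regular, is closed under factors, and contains all letters.
Hence repeatedly cutting off the longest prefix that lies in $Z$ splits any word into the least possible number of pieces from $Z$.

If $L$ has the stated property, this number is at most $k$ on $L$.
Conversely, every piece is a product of at most $m$ powers of short words.
So if the number of pieces is at most $N$ on $L$, then $L\subseteq(\prod_{w\text{ short}}w^*)^{Nm}$.
A finite transducer can emit one letter per piece.
It remains to decide whether this letter occurs unboundedly often in the image of $L$, which is the problem solved in~\cite{BPW22}.
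\end{proof}

\section{Well-ordered languages}\label{sec:ordinals}

In this section we use the choices that played no role in \cref{thm:words}.

\begin{theorem}\label{thm:ordinals}
\begin{enumerate}[(1)]
\item For every $n\geq4$, an ordinal is the order type of the language of a safe word grammar of order at most $n$ if and only if it is computable.
\item For safe word grammars of order~4, it is $\Pi^1_1$-complete whether the language is well-ordered, and also whether it is scattered.
\end{enumerate}
\end{theorem}

A well-order of type $\omega^\alpha$ is scattered of Hausdorff rank $\alpha$.
So~(1) refutes the conjectured bounds on both order types and ranks.

The idea is to let the grammar guess a descending sequence in a computable order.
A wrong guess is not rejected.
Instead, it eventually makes the current pair nonproductive, after which further choices cause no branching in the language.

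Fix a computable linear order $\prec$ on a decidable set $M\subseteq\Nat$.
Let $K$ consist of the words
\[
1^{m_1}0\;1^{m_2}0\cdots1^{m_j}0\;1^{m}
\qquad\text{with $j\geq0$, $m\in\Nat$, and $m_1\succ\dots\succ m_j$ in $M$.}
\]
This set is decidable and closed under prefixes.
Take $X=\{\code(\pi)\mid\pi\notin K\}$, and let $L=L_X$.
A safe order-4 grammar for $L$ is computable from $\prec$ by \cref{lem:grammar}.

\begin{lemma}\label{lem:embed}
If $\sigma<\sigma'$ and $P_\pi$ is productive for the longest common prefix $\pi$ of $\sigma$ and $\sigma'$, then $\out(\sigma)<\out(\sigma')$.
In particular, $K$ embeds into $L$ as a linear order.
\end{lemma}

\begin{proof}
If $\sigma=\pi$, then $\out(\sigma)$ is a proper prefix of $\out(\sigma')$.
Otherwise the two outputs continue after $\out(\pi)$ with $P_{\pi,0}$ and $P_{\pi,1}$, respectively.
These words have equal length, and $P_{\pi,0}<P_{\pi,1}$ because $P_\pi$ is ordered and productive.
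For the last claim, $P_\pi$ is productive for all $\pi\in K$ by \cref{lem:alive}(a).
\end{proof}

\begin{lemma}\label{lem:wo}
If $\prec$ is a well-order of type $\alpha$, then $L$ is well-ordered, with order type at least $\alpha$.
\end{lemma}

\begin{proof}
Suppose that $\out(\sigma_1)>\out(\sigma_2)>\cdots$.
By K\"onig's lemma there is $\xi\in\{0,1\}^\omega$ such that every finite prefix of $\xi$ is a prefix of infinitely many $\sigma_j$.

Assume first that $P_\pi=(w,w)$ for some prefix $\pi$ of $\xi$.
By \cref{lem:alive}(c), infinitely many of the words $\out(\sigma_j)$ lie in $\out(\pi)\,w^*$.
This is impossible, since that set has order type $\omega$.

So $P_\pi$ is productive for all prefixes $\pi$ of $\xi$.
By \cref{lem:alive}(b), all these prefixes belong to $K$.
As $\prec$ is well-founded, $\xi$ contains finitely many zeros, say $\xi=\pi1^\omega$.
Choose $j$ such that $\sigma_j$ extends $\pi$.
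Then choose $j'>j$ such that $\sigma_{j'}$ extends the prefix of $\xi$ of length $|\sigma_j|+1$.
We have $\sigma_j<\sigma_{j'}$, and their longest common prefix is a prefix of $\xi$.
\Cref{lem:embed} gives $\out(\sigma_j)<\out(\sigma_{j'})$, a contradiction.
Hence $L$ is well-ordered, and so is $K$.

For $m\in M$, let $K_m=\{\sigma\mid 1^m0\sigma\in K\}$, and let $\kappa_m$ be its order type.
If $m'\prec m$, then $K_m$ contains $1^{m'}0\,K_{m'}$, as well as the word $1^{m'+1}$, which lies above this set.
Thus $\kappa_{m'}<\kappa_m$.
In the same way, every $\kappa_m$ is smaller than the order type of $K$.
So $m\mapsto\kappa_m$ embeds $\alpha$ into the order type of $K$, and $K$ embeds into $L$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\prec$ is not a well-order, then $L$ is not scattered.
\end{lemma}

\begin{proof}
Take $m_1\succ m_2\succ\cdots$.
The set $K$ contains all words $y_1\cdots y_j$ with $j\geq0$ and $y_i\in\{1^{m_{2i-1}}0,\,1^{m_{2i}}0\}$.
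For each $i$, neither option is a prefix of the other, so these words are ordered like $\{0,1\}^*$.
The latter order contains $\{00,11\}^*01$, which is a copy of the rationals.
We conclude by \cref{lem:embed}.
\end{proof}

\begin{proof}[Proof of \cref{thm:ordinals}]
The languages in question are decidable, uniformly in the grammar.
Hence the order type of a well-ordered one is a computable ordinal, and both properties in~(2) are $\Pi^1_1$.
By \cref{lem:wo,lem:dense}, $L$ is well-ordered iff it is scattered iff $\prec$ is a well-order.
This gives hardness in~(2).

Finally, let $\alpha$ be a computable ordinal, and take $\prec$ of type $\alpha+1$.
By \cref{lem:wo} there is $w\in L$ such that $\{u\in L\mid u<w\}$ has order type exactly $\alpha$.
This set is the intersection of $L$ with a regular language, so it is generated by a safe grammar of order at most~4.
\end{proof}

\end{document}
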